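\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A'}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\bd}{\partial}
\newcommand{\Jbd}{J_{\mathrm{bd}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Boundaries of exponential basins]{A short proof of the dimension
estimates for the boundaries of exponential basins}
\author{Claude}
\date{Autonomous unpublished manuscript}


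\begin{abstract}
Let $U$ be a component of the basin of an attracting cycle of period at least
$2$ of an exponential map. Bara\'nski, Karpi\'nska and Zdunik showed that the
Hausdorff dimension of $\bd U$ lies strictly between $1$ and $2$, that the
escaping points of $\bd U$ form a set of dimension $1$, and that the points of
$\bd U$ with bounded orbits form a set of dimension larger than $1$. We give a
short, self-contained proof of these results. It needs no symbolic description
of the Julia set, no pressure function and no conformal measure. In particular,
it does not rely on the Urba\'nski--Zdunik theorem on non-escaping points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider an exponential map
\[
f(z)=\lambda\exp(z),\qquad \lambda\in\C\setminus\{0\},
\]
which has an attracting cycle of period $p$. Write $B$ for the basin of the
cycle, so that $\bd B$ is the Julia set $J(f)$. Let $I(f)$ be the set of points
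whose orbits tend to $\infty$, and let $\Jbd(f)$ be the set of points of $J(f)$
whose orbits are bounded. We denote Hausdorff dimension by $\dim_H$.

McMullen \cite{McM} proved that $\dim_H J(f)=2$. If $p=1$, then $B$ is
connected, so its only component has a boundary of dimension $2$. This value is
due to escaping points, since $1<\dim_H\Jbd(f)\le\dim_H(J(f)\setminus I(f))<2$
by results of Karpi\'nska \cite{K} and Urba\'nski and Zdunik \cite{UZ}.

For $p>1$ the basin has infinitely many components. Bara\'nski, Karpi\'nska and
Zdunik \cite{BKZ} discovered that their boundaries are much smaller than the
Julia set.

\begin{thmA}
If $p>1$, then $1<\dim_H\bd U<2$ for every component $U$ of $B$.
\end{thmA}

A point of $J(f)$ is called buried if it lies on the boundary of no Fatou
component.

\begin{corA}
For $p>1$, the buried points of $f$ form a set of Hausdorff dimension $2$.
\end{corA}

The second theorem of \cite{BKZ} refines the first.

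\begin{thmB}
Assume $p>1$. Every component $U$ of $B$ satisfies $\dim_H(\bd U\cap I(f))=1$
and
\[
1<\dim_H(\bd U\cap\Jbd(f))\le\dim_H(\bd U\setminus I(f))=\dim_H\bd U<2.
\]
\end{thmB}

\begin{rem*}
As in \cite{BKZ}, the lower bound holds for hyperbolic dimension: the boundary
of each periodic component contains a compact $f^p$-invariant set of Hausdorff
dimension larger than $1$ on which $f^p$ is expanding.
\end{rem*}

The purpose of this note is to give a simpler proof of all these statements. The
proof in \cite{BKZ} starts from the combinatorial model of Bhattacharjee and
Devaney \cite{BD} and locates $\bd U$ by means of itineraries and the kneading
sequence. The lower bound comes from Bowen's formula for a two-parameter family
of branches of $f^{-2p}$. The bound $\dim_H\bd U<2$ is deduced from the
inequality $\dim_H(J(f)\setminus I(f))<2$ of \cite[Theorem~6.1]{UZ}, whose proof
uses thermodynamic formalism.

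Parts of Theorem~B have since been extended to other entire maps, by longer
arguments that follow the same scheme. Bergweiler and Ding \cite{BeD} treat the
escaping points, and Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and
Zdunik \cite{BKMPZ} treat the lower bound. For $p=1$, the inequality from
\cite{UZ} can also be derived from an estimate for small $\lambda$ and a
quasiconformal conjugacy; see \cite[Corollary~7.3]{UZ} and the generalisation in
\cite{BCW}.

Our proof has two parts. Both lower bounds come from a single branch $T$ of
$f^{-p}$, a $p$-fold logarithm on an upper half-plane. The maps
$z\mapsto T(z+2\pi is)$ contract a horizontal strip into itself and preserve a
component of $B$. Iterating one of them gives the escaping points, and finitely
many of them give the repeller. Both upper bounds come from a single covering
criterion, which uses only the fact that a periodic component lies in a
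horizontal strip. The criterion applies to the whole boundary, and this makes
\cite{UZ} unnecessary. Besides basic facts on attracting basins, the proof of
the two theorems quotes only Koebe's theorems and the textbook dimension bound
for iterated function systems.

Several of the ideas are borrowed. Confining components between translates of a
curve in the basin underlies the model in \cite{BD}, and is also used in
\cite{BKZ,BeD}. Bounding a sum of derivatives from below by the length of a
curve is the method of \cite{BKZlog}; it is combined with approximation by
points of the basin in \cite{BKZ,BKMPZ}. Pulling back a curve to find escaping
points is the usual construction of hairs \cite{DK}. The series in
Lemma~\ref{lem:sum} is the one behind the upper estimates in \cite{K,UZ,BKZ},
and comparing sums over preimages at exponent $2$ with area is a classical
device (cf.~\cite{S}).

The note is organised as follows. Section~\ref{sec:geom} constructs $T$ and
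provides all the geometry we need. Section~\ref{sec:esc} proves the covering
criterion and deals with escaping points. The repeller is built in
Section~\ref{sec:non-esc}, and the bound $\dim_H\bd U<2$ is proved in
Section~\ref{sec:whole}. The pieces are assembled in Section~\ref{sec:concl}.

\section{Geometry of attracting periodic basins}\label{sec:geom}

From now on $p>1$, $F=f^p$ and $J=J(f)$. A \emph{strip} is a horizontal strip of
finite height, and $D(z,r)$ is the open disc with centre $z$ and radius $r$.
Since $f$ is locally conformal, images and preimages under $f$ preserve
Hausdorff dimension. If $F^n(z)\to\infty$, then $z\in I(f)$, because the maps
$f,\dots,f^p$ are bounded on bounded sets.

The points of the cycle lie in $p$ distinct components of $B$, and one of these
contains the singular value $0$ (see \cite[Theorem~7]{Be}). Label them
$U_0,\dots,U_{p-1}$, $U_p=U_0$, so that $f(U_j)\subset U_{j+1}$ and $0\in U_1$.

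Let $U$ be any component of $B$, and let $U'$ be the component containing
$f(U)$. The map $f:\C\to\C\setminus\{0\}$ is a covering and $f^{-1}(B)=B$, so
lifting paths gives
\begin{equation}\label{eq:onto}
f(U)=U'\setminus\{0\}.
\end{equation}
The preimage of a small disc about $0$ is a left half-plane contained in $B$. By
\eqref{eq:onto} it meets $U_0$, so it lies in $U_0$. Fix $x_0\in\R$ with
$\{\Re z\le x_0\}\subset U_0$. The component $U_0+2\pi i$ contains the same
half-plane, and therefore
\[
U_0+2\pi i=U_0 .
\]

\begin{lem}\label{lem:T}
There are $M\ge2$, $b\in\R$ and a holomorphic map $T$ from $H=\{\Im z>M\}$ into
the strip $\Sigma=\{|\Im z-b|\le3\}$ with the following properties.
\begin{itemize}
\item[(a)] $F(T(z))=z$ and $|T'(z)|\le1/|z|$ on $H$, and $\Re T(z)\to+\infty$ as
$z\to\infty$.
\item[(b)] For each $d>0$ we have $T'(z')/T'(z)\to1$ as $z\to\infty$, uniformly
for $z'\in H$ with $|z'-z|\le d$.
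\item[(c)] $T$ maps the half-line $\ell=\{x_0+iy:y>M\}$ into $U_0$.
\end{itemize}
\end{lem}

\begin{proof}
We increase $M$ finitely many times during the proof. Put
\[
w_0(z)=z,\qquad w_j=\Log w_{j-1}+c_j\quad(j=1,\dots,p),
\]
where $\Log$ is the principal logarithm and the constants $c_j$ satisfy
$\lambda e^{c_j}=1$. Thus $f\circ w_j=w_{j-1}$. By induction on $j\ge1$, for
large $M$ the map $w_j$ is holomorphic on $H$, its imaginary part is bounded,
and $\Re w_j(z)\to+\infty$ as $z\to\infty$.

We choose the constants one at a time so that $w_j(\ell)\subset U_{p-j}$. This
inclusion holds for $j=0$. If it holds for $j-1$, then by \eqref{eq:onto} some
choice of $c_j$ puts one point of $w_j(\ell)$ in $U_{p-j}$. As $w_j(\ell)$ is a
connected subset of $B$, all of it then lies in $U_{p-j}$.

Set $T=w_p$ and $b=\Im c_p$. Since $p>1$, we have $\Arg w_{p-1}(z)\to0$ as
$z\to\infty$, so $T(H)\subset\Sigma$ for large $M$. We may also assume that
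$|w_j|\ge1$ on $H$ for all $j$. The formula $w_j'=1/(w_0\cdots w_{j-1})$ then
gives $|T'(z)|\le1/|z|$ and $|w_j(z')-w_j(z)|\le|z'-z|$. Since
$w_j(z)\to\infty$, the last inequality shows that $w_j(z')/w_j(z)\to1$ in the
situation of (b). As $T'=1/(w_0\cdots w_{p-1})$, this proves (b).
\end{proof}

By the lemma, the curve
\[
\gamma(y)=T(x_0+iy),\qquad y\ge M+1,
\]
lies in $\Sigma\cap U_0$, and its real part tends to $+\infty$. For $s\in\Z$
write
\[
T_s(z)=T(z+2\pi is).
\]

\begin{prop}\label{prop:geom}
{\rm(a)} Each component of $B$ other than $U_0$ lies in a strip.

{\rm(b)} There is $\sigma\in\Z$ such that the maps $T_s$, $s\ge\sigma$, send
$\Sigma$ onto pairwise disjoint subsets of $\Sigma$ and satisfy
\[
|T_s'|\le\tfrac12\ \text{ on }\Sigma,\qquad T_s(\Sigma\cap U_0)\subset U_0 .
\]
\end{prop}

\begin{proof}
Join the initial point of $\gamma$ to $x_0$ by a path in $U_0$, and continue
along $(-\infty,x_0]$. Together with $\gamma$, this gives a curve
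$\Gamma\subset U_0$ whose imaginary part is bounded and whose real part runs
from $-\infty$ to $+\infty$. Hence there is $h>0$ such that every open strip of
height $h$ contains a translate $\Gamma+2\pi ik\subset U_0$, $k\in\Z$. A path
joining the two sides of the strip must meet this translate. This proves (a).

Let $\Gamma'$ be such a translate in $\{M<\Im z<M+h\}$. It meets $\ell$, so
$T(\Gamma')$ is a connected subset of $B$ meeting $U_0$, and thus
$T(\Gamma')\subset U_0$. Now take $z\in U_0$ with $\Im z\ge M+h$. Follow a path
in $U_0$ from $z$ until it first hits $\Gamma'$. This path cannot reach the line
$\{\Im z=M\}$, so it stays in $H$. Its image under $T$ is again a connected
subset of $B$ meeting $U_0$, whence $T(z)\in U_0$.

Choose $\sigma$ with $\Sigma+2\pi i\sigma\subset\{\Im z\ge M+h\}$. The
inclusions in (b) follow, and $|T'|\le1/M\le1/2$ on $H$. The images are disjoint
because $T$ is injective and $\Sigma$ has height $6<2\pi$.
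\end{proof}

\section{Escaping points in the boundary}\label{sec:esc}

The goal of this section is the following result.

\begin{prop}\label{prop:esc}
We have $\dim_H(\bd U_0\cap I(f))\ge1$ and $\dim_H(\bd U_1\cap I(f))\le1$.
\end{prop}

\begin{proof}[Proof of the lower bound]
The contraction $g=T_\sigma$ of $\Sigma$ has a fixed point $\xi$. Since $F$ is
$2\pi i$-periodic, $F^n(g^n(u))=u+2\pi i\sigma$ for $u\in\Sigma$ and $n\ge1$. As
$|g^n(u)-\xi|\le2^{-n}|u-\xi|$, we obtain
\begin{equation}\label{eq:grow}
|F^n(z)-2\pi i\sigma-\xi|\ge2^n|z-\xi|\qquad\text{for }z\in g^n(\Sigma).
\end{equation}
Each curve $g^m(\gamma)$ lies in $\Sigma\cap U_0$, and its real part tends to
$+\infty$. The initial points of these curves converge to $\xi$. So, given
$x>\Re\xi$, for all large $m$ there is $z_m\in g^m(\gamma)$ with $\Re z_m=x$.

Let $z$ be a limit point of the bounded sequence $(z_m)$. Since
$z_m\in g^n(\Sigma)$ for $m\ge n$, the inequality in \eqref{eq:grow} holds at
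$z$ for every $n$. As $z\ne\xi$, the point $z$ escapes, and so
$z\in\overline{U_0}\setminus B=\bd U_0$. Thus the projection of
$\bd U_0\cap I(f)$ to the real axis contains a half-line.
\end{proof}

For the upper bound we set up a covering criterion, which will be used again in
Section~\ref{sec:whole}. The closure $P$ of the orbit of $0$ is a compact subset
of $B$ containing the cycle. Fix $r>0$ with $\dist(P,J)\ge2r$. In particular,
$|z|\ge2r$ on $J$.

Let $z\in J$ and $n\ge1$. As $D(z,2r)$ misses $P$, for each $w\in F^{-n}(z)$
there is a univalent branch $\phi_w$ of $F^{-n}$ on $D(z,2r)$ with
$\phi_w(z)=w$. The images of these branches partition $F^{-n}(D(z,2r))$. No
image contains two points differing by $2\pi i$, so Koebe's one-quarter theorem
gives $r|\phi_w'(z)|\le2\pi$. By Koebe's distortion theorem (see
\cite[Section~I.1]{CG}), for $\zeta\in D(z,r)$ we have
\begin{equation}\label{eq:koebe}
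|\phi_w(\zeta)-w|<\frac{4r}{|(F^n)'(w)|}\le8\pi,\qquad
|\phi_w'(\zeta)|\ge\frac{1}{7|(F^n)'(w)|}.
\end{equation}

Let $A$ be a non-empty subset of $\bd U_1$ with $F(A)\subset A$, and put
\[
E=\{z\in J:\dist(z,A)\le8\pi\}.
\]
Since $U_1\ne U_0$, Proposition~\ref{prop:geom}(a) shows that $E$ lies in a
strip which does not depend on $A$. For $z\in E$, let $W_n(z)$ be the set of
$w\in F^{-n}(z)$ such that $w,F(w),\dots,F^{n-1}(w)\in E$. Define
\[
Z_n(z,t)=\sum_{w\in W_n(z)}|(F^n)'(w)|^{-t},\qquad
Z_n(t)=\sup_{z\in E}Z_n(z,t).
\]
The chain rule gives
\begin{equation}\label{eq:chain}
Z_{n+m}(z,t)=\sum_{w\in W_n(z)}|(F^n)'(w)|^{-t}Z_m(w,t)\le Z_n(z,t)\,Z_m(t).
\end{equation}

\begin{lem}\label{lem:sum}
For each $t>1$ there is $C_t>0$, independent of $A$, such that
$Z_1(z,t)\le C_t|z|^{-t}$ for all $z\in E$. In particular, $Z_n(t)<\infty$ for
all $n$.
\end{lem}

\begin{proof}
The preimages under $f$ of a point $v\in J$ belong to $J$, and they are spaced
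$2\pi$ apart on a vertical line. Hence
\[
\sum_{f(u)=v}|u|^{-t}\le K:=2(2r)^{-t}+2\sum_{k=1}^\infty(2\pi k)^{-t}<\infty .
\]
Moreover, at most $N$ of these preimages lie in $E$, where $N$ depends only on
the strip containing $E$. If $F(w)=z$, then $F'(w)=f(w)\cdots f^{p-1}(w)\,z$.
Summing in turn over $w\in E$, over $f(w)$, and so on up to $f^{p-1}(w)$, we get
$Z_1(z,t)\le NK^{p-1}|z|^{-t}$. The last claim follows from \eqref{eq:chain} and
$|z|\ge2r$.
\end{proof}

\begin{lem}\label{lem:cover}
If $t>1$ and $Z_m(t)<1$ for some $m\ge1$, then $\dim_H A\le t$.
\end{lem}

\begin{proof}
Let $\NN$ be a maximal subset of $A$ whose points are at mutual distances at
least $r$. The discs $D(z,r)$, $z\in\NN$, cover $A$. Since $A$ lies in a strip
and avoids $D(0,2r)$, we have $\sum_{z\in\NN}|z|^{-t}<\infty$.

Take $\zeta\in A$ and $n\ge2$, and choose $z\in\NN$ with $F^n(\zeta)\in D(z,r)$.
Then $\zeta\in\phi_w(D(z,r))$ for some $w\in F^{-n}(z)$. For $0\le k<n$, the
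estimate \eqref{eq:koebe} for the branch $F^k\circ\phi_w$ of $F^{-(n-k)}$ gives
$|F^k(\zeta)-F^k(w)|\le8\pi$. As $F^k(\zeta)\in A$, this means that
$w\in W_n(z)$.

So $A$ is covered by the discs $D(w,4r/|(F^n)'(w)|)$ with $z\in\NN$ and
$w\in W_n(z)$. By \eqref{eq:chain} and Lemma~\ref{lem:sum}, the sum of the
$t$-th powers of their diameters is at most
\[
(8r)^t\sum_{z\in\NN}Z_n(z,t)\le(8r)^t\,C_t\,Z_{n-1}(t)\sum_{z\in\NN}|z|^{-t}.
\]
For $n=jm+1$ we have $Z_{n-1}(t)\le Z_m(t)^j$, which tends to $0$ as
$j\to\infty$. Hence the $t$-dimensional Hausdorff measure of $A$ is zero.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:esc}]
Fix $t>1$. Choose $R>8\pi$ with $C_t(R-8\pi)^{-t}<1$, and let
\[
A=\{z\in\bd U_1:|F^n(z)|\ge R\text{ for all }n\ge0\}.
\]
Then $|z|\ge R-8\pi$ on $E$, so $Z_1(t)<1$ by Lemma~\ref{lem:sum}, and
$\dim_H A\le t$ by Lemma~\ref{lem:cover}. Since $F(\bd U_1)\subset\bd U_1$, the
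set $\bd U_1\cap I(f)$ is contained in $\bigcup_nF^{-n}(A)$. Its dimension is
therefore at most $t$, for every $t>1$.
\end{proof}

\section{Non-escaping points in the boundary}\label{sec:non-esc}

\begin{prop}\label{prop:rep}
There is a compact set $X\subset\bd U_0$ such that $F(X)=X$, $|F'|\ge2$ on $X$,
and $\dim_H X>1$.
\end{prop}

We use the following standard fact \cite[Proposition~9.7]{F}. Suppose that
finitely many contractions $\psi_s$ of a compact set $Q\subset\C$ into itself
have pairwise disjoint images and satisfy $|\psi_s(z)-\psi_s(z')|\ge b_s|z-z'|$
with $0<b_s<1$. Then their attractor has Hausdorff dimension at least the number
$t$ defined by $\sum_sb_s^t=1$. In particular, the dimension exceeds $1$ if
$\sum_sb_s>1$.

\begin{proof}
For a large $a>0$ and $s\ge\sigma$, put
\[
Q=\{z\in\Sigma:a\le\Re z\le a+25\},\qquad q=a+ib,\qquad
v_s=T_s(q),\qquad d_s=|T_s'(q)|.
\]
By Lemma~\ref{lem:T}(a), $d_s\le1/a$. The rectangle $Q$ and the segment
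$[q,q+2\pi i]$ lie in $D(q,26)$. So if $a$ is large enough,
Lemma~\ref{lem:T}(b) gives $|T_s'-T_s'(q)|\le d_s/2$ on both of these sets, for
all $s\ge\sigma$. Note that $v_{s+1}=T_s(q+2\pi i)$. Integrating along segments,
we obtain, for $z,z'\in Q$ and $a\ge40$,
\begin{equation}\label{eq:lip}
|T_s(z)-T_s(z')|\ge\frac{d_s}{2}|z-z'|,\qquad |T_s(z)-v_s|<1,\qquad
|v_{s+1}-v_s|\le3\pi d_s<1 .
\end{equation}

Since $T_\sigma$ is a $\frac12$-contraction of $\Sigma$, we have
$\Re v_\sigma\le a/2+O(1)<a$ for large $a$. Fix such an $a$. As
$\Re v_s\to+\infty$ for $s\to\infty$, the set
\[
\GG=\{s\ge\sigma:a+1\le\Re v_s\le a+24\}
\]
is finite. By \eqref{eq:lip} and $T_s(\Sigma)\subset\Sigma$, we have
$T_s(Q)\subset Q$ for $s\in\GG$.

The intervals $[\Re v_s,\Re v_{s+1}]$, $s\in\GG$, cover $[a+2,a+24]$. Indeed,
given $x$ in this interval, the largest $s$ with $\Re v_s\le x$ satisfies
$x<\Re v_{s+1}<\Re v_s+1$, and so it belongs to $\GG$. Comparing lengths and
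using \eqref{eq:lip}, we find
\[
\sum_{s\in\GG}\frac{d_s}{2}\ge\frac{22}{6\pi}>1 .
\]
The sets $T_s(Q)$ are disjoint by Proposition~\ref{prop:geom}(b). Hence the
attractor $X_0=\bigcup_{s\in\GG}T_s(X_0)$ of the system $\{T_s|_Q\}_{s\in\GG}$
has dimension larger than $1$. Let
\[
X=\bigcup_{s\in\GG}(X_0+2\pi is).
\]
Since $F(T_s(z))=z+2\pi is$ and $F$ is $2\pi i$-periodic, we have
$F(X)=F(X_0)=X$ and $|F'|\ge2$ on $X$. In particular $X\cap B=\emptyset$,
because $(F^n)'\to0$ on $B$.

Finally, fix $u\in\Sigma\cap U_0$, for example a point of $\gamma$. The maps
$T_s$ are $\frac12$-contractions of the whole strip $\Sigma$, so every point of
$X_0$ is a limit of points $T_{s_1}\circ\dots\circ T_{s_n}(u)$. These points
belong to $U_0$ by Proposition~\ref{prop:geom}(b). As $U_0+2\pi i=U_0$, we
conclude that $X\subset\overline{U_0}\setminus B=\bd U_0$.
\end{proof}

\section{Dimension of the whole boundary}\label{sec:whole}

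\begin{prop}\label{prop:whole}
We have $\dim_H\bd U_1<2$.
\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:esc} with $A=\bd U_1$. It suffices to
show that
\begin{equation}\label{eq:Z2}
Z_n(2)\to0\quad\text{as }n\to\infty .
\end{equation}
Indeed, take $m$ with $Z_m(2)<1$. Since $Z_m(3/2)<\infty$, H\"older's inequality
gives
\[
Z_m(2-\theta/2)\le Z_m(2)^{1-\theta}\,Z_m(3/2)^{\theta}<1
\]
for small $\theta>0$, and then $\dim_H\bd U_1\le2-\theta/2$ by
Lemma~\ref{lem:cover}.

To prove \eqref{eq:Z2}, take a strip $S$ containing the $8\pi$-neighbourhood of
$E$. Let $\mu$ be the measure on $S$ with density $(1+|\zeta|)^{-2}$ with
respect to area. It is finite. Put
\[
B_n=\{\zeta\in B\cap S:\dist(F^n(\zeta),J)<r\}.
\]
Orbits in $B$ converge to the cycle, which is at distance at least $2r$ from
$J$. So each point belongs to only finitely many $B_n$, and $\mu(B_n)\to0$ by
dominated convergence.

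Fix $R$ with $C_2R^{-2}\le1/2$, and let $z\in E$. If $|z|>R$, then
\eqref{eq:chain} and Lemma~\ref{lem:sum} give
\[
Z_{n+1}(z,2)\le Z_1(z,2)\,Z_n(2)\le\tfrac12Z_n(2).
\]

Suppose now that $|z|\le R$, and let $G=D(z,r)\cap B$. The area of $G$ is a
continuous function of $z$, and it is positive for $z\in J=\bd B$. It is
therefore bounded below by a positive constant on the compact set
$J\cap\{|z|\le R\}$. For $w\in W_n(z)$ the sets $\phi_w(G)$ are pairwise
disjoint, and by \eqref{eq:koebe} they satisfy
$\phi_w(G)\subset B_n\cap D(w,8\pi)$. Since $|w|\ge2r$, the density of $\mu$ on
$D(w,8\pi)$ is at least a constant times $|w|^{-2}$. The derivative bound in
\eqref{eq:koebe} now gives
\[
\mu(\phi_w(G))\ge c\,|w|^{-2}\,|(F^n)'(w)|^{-2},
\]
with $c>0$ independent of $n$, $z$ and $w$. By \eqref{eq:chain} and
Lemma~\ref{lem:sum},
\[
Z_{n+1}(z,2)\le C_2\sum_{w\in W_n(z)}|(F^n)'(w)|^{-2}\,|w|^{-2}
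\le\frac{C_2}{c}\,\mu(B_n).
\]

The two cases together yield
\[
Z_{n+1}(2)\le\frac12Z_n(2)+\frac{C_2}{c}\,\mu(B_n).
\]
Since $Z_1(2)<\infty$ and $\mu(B_n)\to0$, this implies \eqref{eq:Z2}.
\end{proof}

\section{Conclusion}\label{sec:concl}

It remains to pass from $U_0$ and $U_1$ to an arbitrary component $U$. With $U'$
as in \eqref{eq:onto}, we claim that $f(\bd U)=\bd U'$. Clearly
$f(\bd U)\subset\overline{U'}\cap J=\bd U'$. Conversely, let $z\in\bd U'$, so
that $z\ne0$, and take $z_n\in U'\setminus\{0\}$ converging to $z$. By
\eqref{eq:onto} these points have preimages in $U$, whose real parts are
bounded. We can take their imaginary parts bounded too, by
Proposition~\ref{prop:geom}(a) if $U\ne U_0$ and by periodicity if $U=U_0$. A
limit point of these preimages is mapped to $z$ and lies in
$\overline U\cap J=\bd U$. This proves the claim.

The sets $I(f)$ and $\Jbd(f)$ are completely invariant, and every component is
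eventually mapped into $U_0$. By the claim, the dimensions of $\bd U$,
$\bd U\cap I(f)$ and $\bd U\cap\Jbd(f)$ do not depend on $U$. Since
$X\subset\Jbd(f)$, Propositions~\ref{prop:esc}, \ref{prop:rep}
and~\ref{prop:whole} give
\[
\dim_H(\bd U\cap I(f))=1<\dim_H(\bd U\cap\Jbd(f))\le\dim_H\bd U<2 .
\]
As $\Jbd(f)$ is disjoint from $I(f)$, it follows that
$\dim_H(\bd U\cap\Jbd(f))\le\dim_H(\bd U\setminus I(f))=\dim_H\bd U$. This
proves Theorems~A and~B.

For the remark after Theorem~B, use the set $f^j(X)\subset\bd U_j$. It is
compact and $F$-invariant, and it has the same dimension as $X$. By the chain
rule, $|(F^n)'|$ is at least a constant times $2^n$ on it.

Finally, the Fatou set of $f$ equals $B$ (see \cite{EL}). The boundaries of its
countably many components have a common dimension smaller than $2$, while
$\dim_H J=2$ by \cite{McM}. This gives Corollary~A'.

\begin{thebibliography}{BKMPZ}

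\bibitem[BKMPZ]{BKMPZ} K.~Bara\'nski, B.~Karpi\'nska, D.~Mart\'i-Pete,
L.~Pardo-Sim\'on and A.~Zdunik, \emph{On the dimension of the boundaries of
attracting basins of entire maps}, arXiv:2504.11142.

\bibitem[BKZ1]{BKZlog} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik,
\emph{Hyperbolic dimension of Julia sets of meromorphic maps with logarithmic
tracts}, Int. Math. Res. Not. IMRN (2009), 615--624.

\bibitem[BKZ2]{BKZ} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik,
\emph{Dimension properties of the boundaries of exponential basins}, Bull. Lond.
Math. Soc. 42 (2010), 210--220; arXiv:0902.1065.

\bibitem[Be]{Be} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull.
Amer. Math. Soc. 29 (1993), 151--188.

\bibitem[BCW]{BCW} W.~Bergweiler, W.~Cui and L.~Wang, \emph{On the Hausdorff
dimension of the set of non-escaping points in the Julia set}, arXiv:2609.15412.

\bibitem[BeD]{BeD} W.~Bergweiler and J.~Ding, \emph{On the boundary of an
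immediate attracting basin of a hyperbolic entire function}, arXiv:2407.19963.

\bibitem[BhD]{BD} R.~Bhattacharjee and R.~L.~Devaney, \emph{Tying hairs for
structurally stable exponentials}, Ergodic Theory Dynam. Systems 20 (2000),
1603--1617.

\bibitem[CG]{CG} L.~Carleson and T.~W.~Gamelin, \emph{Complex dynamics},
Springer, 1993.

\bibitem[DK]{DK} R.~L.~Devaney and M.~Krych, \emph{Dynamics of $\exp(z)$},
Ergodic Theory Dynam. Systems 4 (1984), 35--52.

\bibitem[EL]{EL} A.~E.~Eremenko and M.~Yu.~Lyubich, \emph{Dynamical properties
of some classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.

\bibitem[F]{F} K.~Falconer, \emph{Fractal geometry: mathematical foundations and
applications}, 2nd ed., Wiley, 2003.

\bibitem[K]{K} B.~Karpi\'nska, \emph{Area and Hausdorff dimension of the set of
accessible points of the Julia sets of $\lambda e^z$ and $\lambda\sin z$}, Fund.
Math. 159 (1999), 269--287.

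\bibitem[McM]{McM} C.~McMullen, \emph{Area and Hausdorff dimension of Julia sets
of entire functions}, Trans. Amer. Math. Soc. 300 (1987), 329--342.

\bibitem[S]{S} D.~Sullivan, \emph{Conformal dynamical systems}, in: Geometric
dynamics, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\bibitem[UZ]{UZ} M.~Urba\'nski and A.~Zdunik, \emph{The finer geometry and
dynamics of the hyperbolic exponential family}, Michigan Math. J. 51 (2003),
227--250.

\end{thebibliography}

\end{document}
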